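\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tm}{T_{\rm max}}
\newcommand{\cO}{\overline{\Omega}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical singular sensitivities in chemotaxis-consumption]{Boundedness and blow-up thresholds for chemotaxis-consumption systems with singular tensor-valued sensitivities in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a fully parabolic chemotaxis-consumption system in bounded domains of dimension $d\ge3$. The tensor-valued sensitivity $S$ may be as singular as the Weber--Fechner law $1/c$. If $|S|\le K(1+n)^{-\alpha}c^{-1}$ with $\alpha>\frac12-\frac1d$, then all solutions are global and bounded, with no condition on the size or symmetry of the data. For every smaller exponent, some sensitivity obeying this bound produces blow-up in finite time. Without saturation, the critical singularity is $1/(c|\log c|)$: a small multiple of it gives boundedness for arbitrary cell densities, and a large multiple allows blow-up. The main step is a pointwise estimate for $\nabla\log c$ which uses the regularity of $n$ at a single point.
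\end{abstract}
\maketitle

\section{Introduction}
Bacteria that follow a nutrient tend to respond to relative, rather than absolute, changes of its concentration $c$. This Weber--Fechner law led Keller and Segel \cite{KS} to the singular sensitivity $\chi/c$. Near surfaces the motion can also have components across the gradient, so that the sensitivity becomes a matrix \cite{XO}, and the response may weaken when cells are crowded.

To allow for all three effects, we consider
\begin{equation}\label{SYS}
\left\{\begin{array}{ll}
n_t=\nabla\cdot(\nabla n-nS(x,t,n,c)\nabla c),\qquad&x\in\Omega,\ t>0,\\[1mm]
c_t=\Delta c-nc,&x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
where $n$ is the cell density and $\Omega\subset\R^d$, $d\ge3$, is a bounded smooth domain with outer normal $\nu$. The boundary conditions are
\begin{equation}\label{BC}
(\nabla n-nS(x,t,n,c)\nabla c)\cdot\nu=0,\qquad\nabla c\cdot\nu=0,\qquad x\in\partial\Omega,\ t>0.
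\end{equation}

When $S$ is the identity, a cancellation between the two equations gives an entropy inequality. Shi, Wang and Yang \cite{SWY} recently used it to prove global classical solvability for large data in every dimension. No such cancellation is known for a general matrix. For planar domains, an elliptic signal equation and Robin boundary conditions, Ahn, Kang and Lee \cite{AKL} replaced it by a local smallness property of $\nabla c$. They also treated higher dimensions and sensitivities singular at $c=0$, but only for radial solutions and non-negative scalar $S$. Their paper is our starting point. We ask how singular a sensitivity can be in $d\ge3$ when neither symmetry nor structure is available.

We recall the closest results and refer to \cite{LW} for a survey. For bounded tensors, \eqref{SYS}--\eqref{BC} has global generalized solutions \cite{W15}. It has bounded classical solutions if the signal is small, or if $S$ decays algebraically in $n$ \cite{Z}; see \cite{T,LSWX} for earlier small-signal results. For $S=1/c$, global renormalized solutions exist in the radial case \cite{W18}. For scalar sensitivities of size $(1+n)^{-\alpha}c^{-1}$, Liu \cite{Liu} obtained global classical solutions when $\alpha>d/4$. There are parallel results for porous medium diffusion, with exponent above $1+\frac d4$ for $S=1/c$ \cite{L17}, and above $\frac32-\frac1d$ for tensors of size $c^{-\theta}$, $\theta<1$ \cite{W22}. Blow-up is known for repulsive parabolic-elliptic variants with weakened diffusion \cite{WW}.

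Our aim is to find the exact thresholds for linear diffusion. We assume
\begin{equation}\label{SREG}
S\in\mathcal C^2(\cO\times[0,\infty)\times[0,\infty)\times(0,\infty);\R^{d\times d}),
\end{equation}
and that the initial data satisfy
\begin{equation}\label{DATA}
0\le n_0\in\mathcal C(\cO),\quad n_0\not\equiv0,\qquad c_0\in W^{1,\infty}(\Omega),\quad\min c_0>0.
\end{equation}
We write
\[
m:=\int_\Omega n_0,\qquad M:=\|c_0\|_{L^\infty(\Omega)},\qquad\alpha_d:=\frac12-\frac1d.
\]
The first theorem restricts only the size of $S$.

\begin{theorem}\label{THM1}
There is $\delta=\delta(\Omega)>0$ with the following property. Assume \eqref{SREG}--\eqref{DATA}. Suppose that there are $K,N>0$ such that, for all $x\in\cO$, $t\ge0$ and $0<c\le M$,
\begin{align}
c\,|S(x,t,n,c)|&\le K&&\mbox{if }0\le n\le N,\label{H1}\\
c\,|S(x,t,n,c)|&\le\frac{\delta}{\log(eM/c)}+\frac{\delta}{m^{1/d}\,n^{\alpha_d}}&&\mbox{if }n>N.\label{H2}
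\end{align}
Then \eqref{SYS}--\eqref{BC} has a unique global classical solution, and
\[
\sup_{t>0}\big(\|n(\cdot,t)\|_{L^\infty(\Omega)}+\|\nabla\log c(\cdot,t)\|_{L^\infty(\Omega)}\big)<\infty.
\]
\end{theorem}

\begin{remark}
Let $|S|\le K(1+n)^{-\alpha}c^{-1}$. Then Theorem~\ref{THM1} covers all data when $\alpha>\alpha_d$, and all data of small mass when $\alpha=\alpha_d$. In three dimensions it lowers the exponent $3/4$ of \cite{Liu} to $1/6$.
\end{remark}

\begin{remark}
Let $|S|\le\chi(n)c^{-\theta}$ with $0\le\theta<1$ and $\chi$ bounded. Since $c^{1-\theta}\log(eM/c)\le M^{1-\theta}/(1-\theta)$ for $c\le M$, Theorem~\ref{THM1} applies whenever
\[
M^{1-\theta}\limsup_{n\to\infty}\chi(n)<(1-\theta)\delta.
\]
So the small-signal theorem holds for every singularity $c^{-\theta}$, $\theta<1$. For large signals, any decay of $\chi$ to zero suffices, however slow.
\end{remark}

The second theorem shows that both terms in \eqref{H2} have the right order.

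\begin{theorem}\label{THM2}
Let $\Omega=B_1(0)$ and $2<\beta<d$. There is $K_0>0$ such that for every $\varepsilon>0$ one can find smooth positive radial data with $M\le\varepsilon$, and a scalar sensitivity $S=\chi\mathbb I_d$ satisfying \eqref{SREG} and
\begin{equation}\label{H3}
c\,|\chi(x,t,n,c)|\le\min\Big\{\frac{K_0}{1+|\log c|},\ \frac{\varepsilon}{(1+n)^{\frac12-\frac1\beta}}\Big\},
\end{equation}
for which the solution of \eqref{SYS}--\eqref{BC} blows up in finite time.
\end{theorem}

Together the two theorems locate the critical line.

\begin{cor}\label{COR1}
Let $\alpha\ge0$, $0\le\kappa\le1$ and $K>0$, and consider the sensitivities that satisfy \eqref{SREG} and
\[
|S(x,t,n,c)|\le\frac{K}{(1+n)^{\alpha}\,c\,(1+|\log c|)^{\kappa}}.
\]
\begin{itemize}
\item[(i)] If $\alpha>(1-\kappa)\alpha_d$, all solutions are global and bounded.
\item[(ii)] If $\alpha<(1-\kappa)\alpha_d$, blow-up occurs in the unit ball for some such $S$, however small $K$ is.
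\item[(iii)] Let $\alpha=0$ and $\kappa=1$. If $K\le\delta$, all solutions with $M\le1$ are global and bounded. If $K$ is large, blow-up occurs in the unit ball for suitable $S$ with arbitrarily small $M$.
\end{itemize}
\end{cor}

Indeed, $\min\{X,Y\}\le X^\kappa Y^{1-\kappa}\le X+Y$ for $X,Y>0$, and $\log(eM/c)\le(1+\log_+M)(1+|\log c|)$. For (ii), take $\beta$ close to $d$.

\begin{remark}
Sharpness refers to classes defined by a bound on $|S|$. The sensitivity in Theorem~\ref{THM2} is constructed for the purpose, depends on time, and is repulsive along the solution. We do not decide the large-data problem for $S=\chi/c$ with constant $\chi>0$, or for bounded tensors without saturation. We also do not treat Robin boundary conditions.
\end{remark}

The proof of Theorem~\ref{THM1} uses no energy functional. We bound the flux $nS\nabla c$, point by point, by a small multiple of the local Lipschitz constant of $n$ plus a constant. Maximal regularity for the heat equation then absorbs it. The bound rests on Proposition~\ref{PROP}, which extends the logarithmic gradient estimates of Hamilton \cite{H} and Souplet--Zhang \cite{SZ} to potentials that are Lipschitz at just one point.

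Section~\ref{SEC2} contains the local theory. Theorem~\ref{THM1} is proved in Section~\ref{SEC3} and Theorem~\ref{THM2} in Section~\ref{SEC4}.

\section{Local existence}\label{SEC2}
Let $\Gamma_t(x,y)$ be the Neumann heat kernel of $\Omega$. We use the classical bound (see, e.g., \cite[Lem.~2.2]{SWY})
\begin{equation}\label{HK}
\Gamma_t(x,y)+\sqrt t\,|\nabla_y\Gamma_t(x,y)|\le Ct^{-d/2}e^{-|x-y|^2/(Ct)},\qquad0<t\le1.
\end{equation}

\begin{lemma}\label{LOC}
Under \eqref{SREG}--\eqref{DATA} there are $\Tm\in(0,\infty]$ and a unique solution of \eqref{SYS}--\eqref{BC} with
\[
n,c\in\mathcal C(\cO\times[0,\Tm))\cap\mathcal C^{2,1}(\cO\times(0,\Tm)),\quad c\in L^\infty_{\rm loc}([0,\Tm);W^{1,\infty}(\Omega)).
\]
It satisfies $n\ge0$, $\int_\Omega n=m$ and $0<c\le M$. If $\Tm<\infty$, then $n$ is unbounded.
\end{lemma}
\begin{proof}
Let $\tilde n\in\mathcal C(\cO\times[0,T])$ satisfy $|\tilde n|\le R:=\|n_0\|_{L^\infty}+1$, where $T\le1$. Let $c$ solve the Neumann problem for $c_t=\Delta c-\tilde n_+c$. Then $e^{-R}\min c_0\le c\le M$. By \eqref{HK}, the map $\tilde n\mapsto c$ is bounded and Lipschitz into $L^\infty(0,T;W^{1,\infty}(\Omega))$. By \eqref{HK} again,
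\[
\tilde n\mapsto e^{t\Delta}n_0+\int_0^t\!\!\int_\Omega\nabla_y\Gamma_{t-s}(\cdot,y)\cdot\tilde n_+S(y,s,\tilde n_+,c)\nabla c\,dy\,ds
\]
is a contraction of this set of functions for small $T$. Its fixed point $n$ is a weak solution. Testing with $n_-$ and with $1$ gives $n\ge0$ and conservation of mass. The same contraction estimate gives uniqueness.

For $t>0$, linear parabolic theory \cite{LSU,Lie} shows first that $n$ and $\nabla c$ are H\"older continuous. It then shows that $\nabla n$ is H\"older continuous and $c\in\mathcal C^{2+\theta,1+\theta/2}$ for some $\theta>0$. Thus $nS\nabla c\in\mathcal C^{1+\theta,(1+\theta)/2}$, and $n$ is classical. Finally, if $n$ stays bounded on a finite time interval, so do $1/c$ and $\nabla c$, and the solution can be continued.
\end{proof}

We also need the following standard form of maximal regularity.

\begin{lemma}\label{MR}
Let $1<q<\infty$, and let $v$ solve
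\[
v_t-\Delta v+v=-\nabla\cdot H+h\ \mbox{ in }\Omega\times(t_1,t_2),\qquad(\nabla v-H)\cdot\nu=0\ \mbox{ on }\partial\Omega.
\]
With norms in $L^q(\Omega\times(t_1,t_2))$ and $C=C(\Omega,q)$,
\[
\|\nabla v\|\le C\big(\|H\|+\|h\|+\|v(\cdot,t_1)\|_{W^{1,q}(\Omega)}\big).
\]
\end{lemma}
\begin{proof}
The Neumann operator $\mathcal A=1-\Delta$ has maximal $L^q$-regularity on the half-line \cite{DHP}, and $D(\mathcal A^{1/2})=W^{1,q}(\Omega)$ for all $1<q<\infty$ \cite{See}. Hence $\nabla\mathcal A^{-1/2}$ is bounded on $L^q$, and by duality so is $\mathcal A^{-1/2}\nabla\cdot$, with the divergence taken in the weak sense. Apply maximal regularity to $\mathcal A^{-1/2}v$.
\end{proof}

\section{Case of tensor sensitivity below the threshold}\label{SEC3}
Let $(n,c)$ be the solution from Lemma~\ref{LOC}. Fix $t_0\in(0,\Tm/2)$. Fix also $r_0\in(0,\frac12)$, small in terms of $\Omega$, with $4r_0^2\le t_0$. In this section $z=(x,t)$ is a point of $\cO\times[2t_0,\Tm)$, and
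\[
Q_r(z):=(\overline{B_r(x)}\cap\cO)\times[t-r^2,t].
\]
Constants $C$ depend only on $\Omega$. Constants $L$ may also depend on the data, $S$, $K$, $N$, $\delta$, $t_0$ and $r_0$, but never on $z$.

The Lipschitz constant of $n$ at $z$ is
\[
G(z):=\sup_{0<r\le r_0}\frac1r\max_{z'\in Q_r(z)}|n(z')-n(z)|.
\]
Everything will be estimated in terms of $G$, beginning with the signal gradient.

\begin{proposition}\label{PROP}
For $0<\rho\le r_0$,
\[
|\nabla\log c(z)|\le C\Big(\sqrt{\rho\,G(z)}+\frac1\rho\log\frac{e\max_{Q_\rho(z)}c}{c(z)}\Big).
\]
\end{proposition}

It matters that the first term is not multiplied by the logarithm. Since $\nabla n$ is not controlled near $z$, we do not differentiate the equation. We use barriers on a sequence of scales instead.

\begin{lemma}\label{CORE}
Given $A\ge1$, there are $\eta\in(0,1)$ and $C_0$, depending only on $d$ and $A$, with the following property. Let $R\ge\eta^{-2}$, and let $v\in\mathcal C^{2,1}(B_R\times(-R,0])$ be a positive solution of
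\[
v_t=\mathcal Lv:=a^{ij}v_{x_ix_j}+b^iv_{x_i}+b^0v,\qquad|a-\mathbb I_d|+|b|+|b^0|\le A\,\frac{1+|x|+|t|}{R}.
\]
If $v(0,0)=1$ and $\log v\le\eta^2R$, then $v\le C_0$ in $B_1\times[-1,0]$.
\end{lemma}
\begin{proof}
In this proof $C$ depends on $d$ and $A$, but not on the small number $\eta$. For $\eta^{-1}\le s\le\eta R$ put
\[
E(s):=\sqrt s+\frac{s^2}R,\qquad\epsilon:=\frac{7As}R,\qquad P_s:=\overline{B_{2s}}\times[-s,0].
\]
At scale $s$ we work in $B_{4s}\times[-2s,0]$. There $|a-\mathbb I_d|+|b|+|b^0|\le\epsilon\le\frac12$.

\smallskip
\emph{Step 1. We claim that}
\begin{equation}\label{HAR}
\log v(y,-s)\le\frac{|y|^2}{4s}+CE(s)\qquad\mbox{for }|y|\le2s.
\end{equation}
Let $\ell=\lceil\sqrt s\,\rceil$ and $s'=s-\ell\ge s/2$. The Krylov--Safonov Harnack inequality \cite[Ch.~VII]{Lie} gives $v(x,t)\le Cv(x',t+1)$ for $|x-x'|\le1$. Applying it $\ell$ times, we get
\begin{equation}\label{CHAIN}
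v(x,-s')\ge e^{-C\ell}v(y,-s)\qquad\mbox{for }|x-y|\le\ell.
\end{equation}
Put $k=y/(2s')$, so that $|k|\le2$. Put also $\xi=(x+2kt)/\ell$, $\phi=1-|\xi|^2$ and $Z=\phi^2$. The tube $\{|\xi|<1,\ -s'\le t\le0\}$ leads from $(y,-s')$ to the origin. In it we consider
\[
\varphi=e^{\Theta}Z,\qquad\Theta=k\cdot x+|k|^2t-\mu(t+s').
\]
Since $Z_t=2k\cdot\nabla Z$,
\begin{align*}
e^{-\Theta}(\varphi_t-\mathcal L\varphi)&\le-a^{ij}Z_{x_ix_j}+C\epsilon|\nabla Z|+(C\epsilon-\mu)Z\\
&\le\ell^{-2}(6d\phi-4|\xi|^2)+C\epsilon\ell^{-1}\phi|\xi|+(C\epsilon-\mu)\phi^2.
\end{align*}
We write $\phi=\phi^2+\phi|\xi|^2$ and use Young's inequality. This shows that the right-hand side is non-positive for $\mu=C(\ell^{-2}+\epsilon)$.

The function $\varphi$ vanishes on the side of the tube. At $t=-s'$,
\[
\log\varphi\le\frac{|y|^2}{4s'}+2\ell\le\frac{|y|^2}{4s}+4\ell.
\]
By \eqref{CHAIN} and comparison, $v\ge v(y,-s)e^{-C\ell-|y|^2/(4s)}\varphi$ in the tube. At the origin $v=1$ and $\varphi=e^{-\mu s'}$, and $\ell+\mu s'\le CE(s)$. This proves \eqref{HAR}.

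\smallskip
\emph{Step 2.} For $\frac12\le V\le1$ and $t\le0$, let
\[
H_V(x,t):=\max_{|k|\le V}(k\cdot x+|k|^2t)=\begin{cases}|x|^2/(4|t|),&|x|<2V|t|,\\V|x|-V^2|t|,&|x|\ge2V|t|.\end{cases}
\]
We claim that if $\log v\le H_V+E'$ on the parabolic boundary of $P_s$, for a constant $E'$, then $\log v\le H_V+E'+CE(s)$ in $P_s$.

Indeed, the function $\Psi=\int_{|k|\le V}e^{k\cdot x+|k|^2t}dk$ satisfies $|\Psi_t-\mathcal L\Psi|\le C\epsilon\Psi$. On $P_s$ the exponent is $4s$-Lipschitz in $k$, so
\[
C^{-1}s^{-d}e^{H_V}\le\Psi\le Ce^{H_V}.
\]
The claim follows by comparing $v$ with $Cs^de^{E'+C\epsilon(t+s)}\Psi$.

\smallskip
\emph{Step 3.} Let $C_1\ge1$ exceed the sum of the constants in Steps 1 and 2. Let $s_j=2^{-j}\eta R$ for $0\le j\le J$, where $\eta^{-1}\le s_J<2\eta^{-1}$. Define
\[
V_0=\frac12,\qquad V_{j+1}=V_j+\sqrt{C_1E(s_j)/s_{j+1}}.
\]
The increments have sum at most
\[
C\sum_{j\le J}\big(s_j^{-1/4}+(s_j/R)^{1/2}\big)\le C\eta^{1/4}.
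\]
We fix $\eta$ so small that $V_j\le1$ for all $j\le J$. We now prove by induction that
\begin{equation}\label{IND}
\log v\le H_{V_j}+C_1E(s_j)\qquad\mbox{in }P_{s_j}.
\end{equation}
For $j=0$ this holds because $H_{V_0}\ge0$ and $\eta^2R\le E(s_0)$.

Assume \eqref{IND}, and write $s=s_{j+1}$, $V=V_j$, $V'=V_{j+1}$. At points of $P_s$ with $|x|\ge2V's$,
\[
H_{V'}-H_V=(V'-V)\big(|x|-(V'+V)|t|\big)\ge(V'-V)^2s=C_1E(s_j).
\]
Hence $\log v\le H_{V'}$ at these points, which include the side of $P_s$. At the remaining points of the parabolic boundary, $t=-s$ and $H_{V'}=|x|^2/(4s)$, so \eqref{HAR} applies. Step 2 now gives \eqref{IND} for $j+1$.

For $j=J$, the right-hand side of \eqref{IND} is bounded in terms of $d$, $A$ and $\eta$. Since $B_1\times[-1,0]\subset P_{s_J}$, the lemma follows.
\end{proof}

To apply the lemma up to $\partial\Omega$ we use reflection. If $r_0$ is small, then for every $x\in\cO$ there is a map $\Phi:B_{r_0}\to\cO$ with $\Phi(0)=x$ and $|\Phi(y)-x|\le2|y|$, such that $\tilde c=c\circ\Phi$ belongs to $\mathcal C^{2,1}$ and
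\begin{equation}\label{CHART}
\begin{gathered}
\tilde c_t=a^{ij}\tilde c_{y_iy_j}+b^i\tilde c_{y_i}-(n\circ\Phi)\tilde c,\qquad|\nabla\tilde c(0,t)|=|\nabla c(x,t)|,\\
a(0)=\mathbb I_d,\qquad\|a\|_{\rm Lip}+\|b\|_{L^\infty}\le C.
\end{gathered}
\end{equation}
Away from $\partial\Omega$, $\Phi$ is a translation. Near $\partial\Omega$ we take boundary normal coordinates and extend $c$ evenly in the normal variable. The extension is $\mathcal C^{2,1}$ by \eqref{BC}. The matrix $a$ stays Lipschitz because the Laplacian has no mixed normal-tangential derivatives in these coordinates. An affine change of variables then moves $x$ to the origin and normalizes $a(0)$.

\begin{proof}[Proof of Proposition~\ref{PROP}]
Let $u=\log(e\max_{Q_\rho(z)}c/c(z))\ge1$, and put
\[
R=\eta^{-2}\big(u+\sqrt{\rho^3G(z)}\big),\qquad\lambda=\frac\rho{2R},
\]
\[
v(y,s)=e^{n(z)\lambda^2s}\,\frac{\tilde c(\lambda y,t+\lambda^2s)}{c(z)}\qquad\mbox{for }(y,s)\in B_R\times(-R,0].
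\]
Then $v(0,0)=1$. Since $n(z)\ge0$, also $\log v\le u\le\eta^2R$. By \eqref{CHART}, $v$ solves an equation as in Lemma~\ref{CORE} with $|a-\mathbb I_d|\le C|y|/R$ and $|b|\le C/R$. Its zero-order coefficient is $b^0=\lambda^2(n(z)-n\circ\Phi)$, and
\[
|b^0|\le\lambda^3G(z)\big(2|y|+\sqrt{|s|}\big)\le\frac{1+|y|+|s|}R.
\]
So the lemma applies with $A=A(\Omega)$, which fixes $\eta$. It gives $v\le C$ in $B_1\times[-1,0]$. Interior $W^{2,1}_p$ estimates yield $|\nabla v(0,0)|\le C$. This says that $|\nabla\log c(z)|\le CR/\rho$.
\end{proof}

We use the proposition with two choices of $\rho$, one for each term in \eqref{H2}. The first choice exploits that $c$ is very small wherever $n$ is large and nearly constant.

\begin{lemma}\label{FIRST}
At every $z$ we have $n|\nabla\log c|\le C\log(eM/c)\,(G+n/r_0)$.
\end{lemma}
\begin{proof}
We may assume $n(z)>0$. Let $\rho=\min\{r_0,n(z)/(2G(z))\}$, so that $n\ge n(z)/2$ in $Q_\rho(z)$. On $B_1\times[-1,0]$, the function $\hat c(y,s)=\tilde c(\rho y/2,t+\rho^2s/4)\le M$ satisfies
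\[
\hat c_s\le a^{ij}\hat c_{y_iy_j}+b^i\hat c_{y_i}-\lambda\hat c,\qquad\lambda:=\rho^2n(z)/8,
\]
with $|a-\mathbb I_d|\le\frac12$ and $|b|\le1$. If $\lambda\ge1$ and $\mu=\sqrt\lambda/3$, then
\[
M\Big(e^{-\lambda(s+1)}+2e^{-\mu/\sqrt d}\sum_{i=1}^d\cosh(\mu y_i)\Big)
\]
is a supersolution, and it is at least $M$ on the parabolic boundary. Evaluating at the origin gives $\sqrt\lambda\le C\log(eM/c(z))$. This inequality is trivial if $\lambda<1$. Therefore
\[
\sqrt{\rho G(z)}\le\sqrt{n(z)}\le\frac C\rho\log\frac{eM}{c(z)}.
\]
Proposition~\ref{PROP} gives $|\nabla\log c(z)|\le C\rho^{-1}\log(eM/c(z))$. Finally, $n(z)/\rho\le2G(z)+n(z)/r_0$.
\end{proof}

The second choice uses conservation of mass to bound $c$ from below. Put $w=\log c$, so that $w_t=\Delta w+|\nabla w|^2-n$. Let $\bar w(t)$ be the mean of $w$ over $\Omega$, and let $\bar n=m/|\Omega|$ and $w^*(t)=\max_{\cO}w(\cdot,t)$. Then $w^*$ is non-increasing, and
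\begin{equation}\label{MEAN}
\bar w'=\frac1{|\Omega|}\int_\Omega|\nabla w|^2-\bar n\ge-\bar n.
\end{equation}
The next lemma adapts Nash's argument for the logarithm of a positive solution \cite{N}.

\begin{lemma}\label{OSC}
The function $\mathcal O=w^*-\bar w$ is bounded on $[0,\Tm)$.
\end{lemma}
\begin{proof}
By \eqref{MEAN}, $\mathcal O(t')\le\mathcal O(t)+\bar n(t'-t)$ for $t'\ge t$. It is therefore enough to find $L_1$ such that $\mathcal O(t+2)\le\max\{\mathcal O(t),L_1\}$ whenever $t+2<\Tm$. After multiplying $c$ by a constant, we may assume $w^*(t)=0$.

If $w^*(t+2)\le-2\bar n$, then $\mathcal O(t+2)\le\mathcal O(t)$ by \eqref{MEAN}. Otherwise, comparison with the heat equation gives
\[
e^{-2\bar n}\le\|c(\cdot,t+2)\|_{L^\infty}\le C\int_\Omega c(\cdot,s)\qquad\mbox{for }t\le s\le t+1.
\]
Since $c\le1$, it follows that $|\{c(\cdot,s)\ge k\}|\ge k$ for some $k=k(\Omega,\bar n)>0$. By the Poincar\'e inequality,
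\[
\int_\Omega|\nabla w(\cdot,s)|^2\ge C^{-1}k\,(\log k-\bar w(s))_+^2.
\]
Suppose that $\mathcal O(t+2)>L_1$. Then $\bar w(s)\le2\bar n-L_1$ for these $s$. If $L_1$ is large, \eqref{MEAN} gives $\bar w(t+2)\ge\bar w(t)$, and again $\mathcal O(t+2)\le\mathcal O(t)$.
\end{proof}

\begin{lemma}\label{LOWER}
Let $\rho\le r_0$ and $\Lambda\ge\max\{m\rho^{-d},\rho^{-2}\}$. If $n\le\Lambda$ in $Q_\rho(z)$, then
\[
w^*(t-r_0^2)-w(z)\le C\rho\sqrt\Lambda+L.
\]
\end{lemma}
\begin{proof}
Write $\Gamma_h=\Gamma_h(x,\cdot)$ and $I(h)=\int_\Omega|\nabla\Gamma_h|^2/\Gamma_h$. The derivative of $\int_\Omega\Gamma_h\log\Gamma_h$ is $-I(h)$. This entropy differs from $-\frac d2\log h$ by at most $C$ for $h\le1$. Indeed, the upper bound follows from \eqref{HK}. The lower bound follows from Jensen's inequality relative to the Euclidean heat kernel, since $\int_\Omega|y-x|^2\Gamma_h\le Ch$. Hence
\begin{equation}\label{FISHER}
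\int_h^{2h}I\le C\qquad\mbox{for }0<h\le\tfrac12.
\end{equation}

Let $W(h)=\Lambda\min\{1,(\rho^2/h)^{d/2}\}$. For $0\le s\le h\le r_0^2$ we have
\begin{equation}\label{POT}
\int_\Omega n(\cdot,t-s)\Gamma_h\le CW(h).
\end{equation}
For $h\ge\rho^2$ this follows from \eqref{HK} and $\int_\Omega n=m$. For $h\le\rho^2$ we use $n\le\Lambda$ in $B_\rho(x)$ and $\Gamma_h\le C\rho^{-d}$ outside this ball.

Define $h(s)$ by $h(s)=s$ for $s\le1/\Lambda$, and by $h'=1+\sqrt{hW(h)}$ afterwards. Then $h(s)\ge s$, and $h(s_1)=r_0^2$ for some $s_1\le r_0^2$. The function $Y(s)=\int_\Omega w(\cdot,t-s)\Gamma_{h(s)}$ has $Y(0)=w(z)$. Integration by parts, Young's inequality and \eqref{POT} give
\[
Y'=\int_\Omega\big((h'-1)\Delta w-|\nabla w|^2+n\big)\Gamma_h\le\frac{(h'-1)^2}4I(h)+CW(h).
\]
We integrate, using $h$ as the variable, and apply \eqref{FISHER} on dyadic intervals:
\[
Y(s_1)-w(z)\le C+C\int_{1/\Lambda}^{r_0^2}\sqrt{hW(h)}\,\Big(I(h)+\frac1h\Big)dh\le C\rho\sqrt\Lambda.
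\]
The dyadic sum converges because $\sqrt{hW(h)}$ increases like $h^{1/2}$ up to $h=\rho^2$ and then decreases like $h^{(2-d)/4}$.

Finally, $\Gamma_{r_0^2}\le L$, so Lemma~\ref{OSC} gives $Y(s_1)\ge w^*(t-s_1)-L$. By \eqref{MEAN} and Lemma~\ref{OSC},
\[
w^*(t-s_1)\ge\bar w(t-r_0^2)-\bar n\ge w^*(t-r_0^2)-L.\qedhere
\]
\end{proof}

\begin{lemma}\label{SECOND}
At every $z$ we have $n+|\nabla\log c|^2\le C(mG^d)^{\frac1{d+1}}+L$.
\end{lemma}
\begin{proof}
Let $\Lambda=\max\{(mG(z)^d)^{1/(d+1)},L_0\}$ and $\rho=(m/\Lambda)^{1/d}$. Then $\rho G(z)\le\Lambda$ and $\rho\sqrt\Lambda=m^{1/d}\Lambda^{\alpha_d}$. Since $\alpha_d>0$, we can choose $L_0$, independent of $z$, so that $\rho\le r_0$ and $\rho\sqrt\Lambda\ge1+L$, where $L$ is the constant of Lemma~\ref{LOWER}.

Averaging over $B_\rho(x)\cap\Omega$ gives $n(z)\le\rho G(z)+Cm\rho^{-d}\le C\Lambda$. Hence $n\le C\Lambda$ in $Q_\rho(z)$. Lemma~\ref{LOWER}, with $C\Lambda$ in place of $\Lambda$, yields
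\[
\log\frac{e\max_{Q_\rho(z)}c}{c(z)}\le C\rho\sqrt\Lambda.
\]
By Proposition~\ref{PROP}, $|\nabla\log c(z)|\le C\sqrt\Lambda$.
\end{proof}

The two estimates control the chemotactic flux $F:=nS(x,t,n,c)\nabla c$.

\begin{cor}\label{FLUX}
If \eqref{H1} and \eqref{H2} hold, then $|F|+n\le C\delta G+L$ at every $z$.
\end{cor}
\begin{proof}
By Lemma~\ref{SECOND}, $n$ and $|\nabla\log c|$ grow sublinearly in $G$. Thus Young's inequality gives
\[
(1+r_0^{-1})\,n\le\min\{1,\delta\}G+L,\qquad KN|\nabla\log c|\le\delta G+L.
\]
This bounds $n$. By \eqref{H1} it also bounds $F$ where $n\le N$. Where $n>N$, \eqref{H2} gives
\[
|F|\le\delta\,\frac{n|\nabla\log c|}{\log(eM/c)}+\delta m^{-1/d}\,n^{\frac12+\frac1d}|\nabla\log c|.
\]
The first term is at most $C\delta G+L$ by Lemma~\ref{FIRST}. The second is at most
\[
\delta m^{-1/d}\big(n+|\nabla\log c|^2\big)^{\frac{d+1}d}\le C\delta G+L
\]
by Lemma~\ref{SECOND}.
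\end{proof}

Conversely, the equation for $n$ bounds $G$ by a maximal function, in the manner of Calder\'on \cite{Cal}. Put $g=|\nabla n|+|F|$ and $p=d+3$.

\begin{lemma}\label{MORREY}
For $0<r\le r_0$,
\[
\operatorname*{osc}_{Q_r(z)}n\le Cr\Big(r^{-d-2}\iint_{Q_{2r}(z)}g^p\Big)^{1/p}.
\]
\end{lemma}
\begin{proof}
Let $Q=Q_\varrho(x',t')\subset Q_{2r}(z)$. Take $0\le\zeta\in\mathcal C_c^\infty(B_\varrho(x'))$ with $\int_\Omega\zeta=1$ and $\zeta+\varrho|\nabla\zeta|\le C\varrho^{-d}$. The no-flux condition gives
\[
\Big|\frac d{dt}\int_\Omega n\zeta\Big|\le C\varrho^{-d-1}\int_{B_\varrho(x')\cap\Omega}g.
\]
Combine this with the Poincar\'e inequality in $B_\varrho(x')\cap\Omega$. It follows that the mean oscillation of $n$ over $Q$ is at most
\[
C\varrho^{-d-1}\iint_Qg\le C\varrho^{1/p}\|g\|_{L^p(Q_{2r}(z))}.
\]
For $z'\in Q_r(z)$, sum this bound over $Q_{2r}(z)$ and the cylinders $Q_{2^{-j}r}(z')$, $j\ge0$. Then $n(z')$ differs from the mean of $n$ over $Q_{2r}(z)$ by at most $Cr^{1/p}\|g\|_{L^p(Q_{2r}(z))}$.
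\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM1}]
Fix $T\in(2t_0,\Tm)$ and $q=d+4$. Put $\omega(t)=e^{t-T}$, and let $\|\cdot\|$ be the norm of $L^q(\Omega\times(2t_0,T))$. All norms below are finite by Lemma~\ref{LOC}, and no constant depends on $T$.

By Lemma~\ref{MORREY}, $G^p$ is bounded by a constant times the parabolic maximal function of $g^p$, taken over backward cylinders of radius at most $2r_0$. On such cylinders $\omega$ varies by a bounded factor. Also, $g\le L$ for $t_0\le t\le2t_0$. The Hardy--Littlewood theorem in $L^{q/p}$ therefore gives
\begin{equation}\label{HL}
\|\omega G\|\le C\|\omega g\|+L.
\end{equation}
The function $v=\omega n$ solves $v_t-\Delta v+v=-\nabla\cdot(\omega F)+2\omega n$. By Lemma~\ref{MR}, Corollary~\ref{FLUX} and \eqref{HL},
\[
\|\omega g\|\le C\big(\|\omega F\|+\|\omega n\|\big)+L\le C\delta\|\omega G\|+L\le C_*\delta\|\omega g\|+L.
\]
Here $C_*$ depends only on $\Omega$. We choose $\delta=1/(2C_*)$ and obtain $\|\omega g\|\le L$.

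Lemma~\ref{MORREY} now bounds the oscillation of $n$ over $Q_{r_0}(x,T)$ by $L$. Since $\int_\Omega n=m$, we conclude that $n(x,T)\le L$ for all $x$. As $T$ was arbitrary, $n$ is bounded, and $\Tm=\infty$ by Lemma~\ref{LOC}.

It remains to bound $\nabla\log c$ for $t\ge2t_0$. Since $n$ is bounded, \eqref{HK} and Duhamel's formula give $|\nabla c(z)|\le Le^{w^*(t-r_0^2)}$. Lemma~\ref{LOWER}, with $\rho=r_0$ and a large fixed $\Lambda$, gives $e^{w^*(t-r_0^2)}\le Lc(z)$.
\end{proof}

\section{Case of scalar sensitivity above the threshold}\label{SEC4}
We prescribe a concentrating density $n$, solve the linear equation for $c$, and read off the sensitivity. The point is to show that the resulting gradient of $\log c$ is large enough for \eqref{H3} to hold.

Let $\Omega=B_1(0)$, $r=|x|$, and $\sigma=(\beta-2)/4>0$. For a large parameter $A\ge1$ put
\[
T=T_0/\sqrt A,\qquad\tau=T-t,\qquad D=\tau+r^2,
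\]
where $T_0\in(0,1]$ is fixed in the next lemma. In this section the positive constants $k$ and $C$ depend only on $d$ and $\beta$, and in particular not on $A$. We write $\mathcal Q=(\cO\times[0,T])\setminus\{(0,T)\}$.

\begin{lemma}\label{DENS}
For suitable $T_0$ there are radial functions $n,b\in\mathcal C^\infty(\mathcal Q)$ such that
\begin{equation}\label{FP}
n_t=\nabla\cdot(\nabla n+nb\,x),
\end{equation}
and
\[
kAD^{-\beta/2}\le n\le CAD^{-\beta/2},\qquad0\le b\le C/D,\qquad n_r\le0.
\]
Moreover, $-n_r/r\ge kAD^{-2\sigma-2}$ for $r\le\frac12$, and $n_r=b=0$ for $r\ge\frac34$.
\end{lemma}
\begin{proof}
Take a smooth $\zeta(r)\in[0,1]$ with $\zeta=1$ on $[0,\frac14]$ and $\zeta=0$ on $[\frac12,1]$. Set
\[
h=(r^2+\tau\zeta)^{-\beta/2},\qquad n=A\big(\nabla\cdot(hx)+h_0(r)\big).
\]
Here $h_0$ is smooth and vanishes on $[0,\frac12]$. It is chosen so that $(d-\beta)r^{-\beta}+h_0$ is positive and non-increasing on $[\frac12,1]$, and constant on $[\frac34,1]$. For $r\le\frac14$,
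\[
\frac nA=D^{-\beta/2}\Big(d-\beta+\frac{\beta\tau}D\Big),\qquad-\frac{n_r}{Ar}=\beta D^{-\beta/2-1}\Big(d-\beta+\frac{(\beta+2)\tau}D\Big),
\]
and $\beta/2+1=2\sigma+2$. For $\frac14\le r\le\frac12$ we have $n/A=(d-\beta)r^{-\beta}+O(\tau)$ in $\mathcal C^1$. Since $\beta<d$, the bounds on $n$ and $n_r$ hold if $T_0$ is small.

Finally, $n_t=A\nabla\cdot(h_tx)$, where $0\le h_t\le C\zeta D^{-\beta/2-1}$. So $b=(Ah_t-n_r/r)/n$ has the required properties.
\end{proof}

Let $c=e^{-u}$ solve the Neumann problem for $c_t=\Delta c-nc$ on $[0,T)$, with
\[
u(x,0)=\sqrt A\Big(1+\int_r^1\rho\,(1-\rho^2)^2(T+\rho^2)^{-\sigma-1}d\rho\Big).
\]
Then $u$ is radial, $u\ge\sqrt A$, and
\begin{equation}\label{UEQ}
u_t-\Delta u+|\nabla u|^2=n.
\end{equation}

\begin{lemma}\label{UP}
We have $u\le C\sqrt A\,D^{-\sigma}$.
\end{lemma}
\begin{proof}
Let $P=\sqrt\tau+r-r^2/2$, which is comparable to $\sqrt D$. Put
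\[
\bar u=B\sqrt A\,P^{-2\sigma}+B'At.
\]
For $r>0$ we have $\bar u_t\ge B'A$ and $\Delta\bar u\le\bar u_{rr}\le CB\sqrt A\,P^{-2\sigma-2}$. Since $\beta=4\sigma+2$ and $P\le2$,
\[
\bar u_t-\Delta\bar u+|\nabla\bar u|^2-n\ge B'A+AP^{-\beta}\big(4\sigma^2B^2(1-r)^2-CB-C\big).
\]
Choose $B$ so large that the bracket is positive for $r\le\frac12$ and that $\bar u>u$ at $t=0$. Then choose $B'$ so that the right-hand side is positive for $r\ge\frac12$ as well.

Suppose that $u$ first touches $\bar u$ at some point. This point is not $x=0$, because $\bar u_r(0+,t)<0=u_r(0,t)$. At any other point, including $r=1$ where $u_r=\bar u_r=0$, we have $u_r=\bar u_r$, $u_{rr}\le\bar u_{rr}$ and $u_t\ge\bar u_t$. This contradicts \eqref{UEQ}. Hence $u\le\bar u$, and the claim follows since $At\le\sqrt A$.
\end{proof}

\begin{lemma}\label{GRAD}
The function $f=-u_r/r$ satisfies $f\ge k\sqrt A\,(1-r^2)^2D^{-\sigma-1}$.
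\end{lemma}
\begin{proof}
We regard $f$ as a radial function on the unit ball of $\R^{d+2}$, whose radial Laplacian is $\Delta'=\partial_r^2+\frac{d+1}r\partial_r$. Differentiating \eqref{UEQ} gives
\[
\mathcal Pf:=f_t-\Delta'f-2f^2-2rff_r=-n_r/r,\qquad f=0\ \mbox{ at }r=1.
\]
Let $\phi=1-r^2$ and $E=\phi^2D^{-\sigma-1}$. Let $\underline f=\lambda(t)E$, where $\lambda(t)=\eta\sqrt Ae^{-\mu t}$ and $0<\eta\le1$. Since $|rE_r|\le C\phi D^{-\sigma-1}$,
\[
\mathcal P\underline f\le\lambda(E_t-\Delta'E-\mu E)+C\lambda^2\phi^3D^{-2\sigma-2}.
\]
For $r\le\frac12$ we have $|E_t|+|\Delta'E|\le CD^{-\sigma-2}$. Thus
\[
\mathcal P\underline f\le C\eta AD^{-2\sigma-2}\le-n_r/r
\]
by Lemma~\ref{DENS}, if $\eta$ is small. For $r\ge\frac12$ we have $E_t\le C\phi^2$ and $\Delta'E\ge k-C\phi\ge-C\phi^2$. Thus
\[
\mathcal P\underline f\le\lambda\phi^2(C\sqrt A-k\mu)\le0\le-n_r/r
\]
if $\mu$ is a large fixed multiple of $\sqrt A$.

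Moreover, $\underline f\le f$ at $t=0$ and at $r=1$. The comparison principle on $[0,T']$, for each $T'<T$, gives $f\ge\underline f$. Since $\mu T\le C$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM2}]
By Lemma~\ref{UP} and local parabolic regularity, $c$ extends to a positive function on $\mathcal Q$ that is smooth for $r<1$. Integrating the bound of Lemma~\ref{GRAD} in $r$ shows that $c(x,t)\to0$ as $(x,t)\to(0,T)$.

Put $\gamma=b/f$ for $r<1$, and $\gamma=0$ for $r=1$. By Lemmas~\ref{DENS} and \ref{GRAD}, $\gamma$ is smooth in $\mathcal Q$, vanishes for $r\ge\frac34$, and satisfies
\begin{equation}\label{GAM}
0\le\gamma\le CA^{-1/2}D^\sigma.
\end{equation}
Take $\xi\in\mathcal C_c^\infty((-1,1);[0,1])$ with $\xi=1$ near $0$. For $(x,t)\in\mathcal Q$, $\varrho\ge0$ and $s>0$, define
\[
\chi(x,t,\varrho,s)=-\frac{\gamma(x,t)}s\;\xi\Big(\log\frac s{c(x,t)}\Big)\,\xi\Big(\log\frac{1+\varrho}{1+n(x,t)}\Big).
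\]
Since $c\to0$ at $(0,T)$, this function vanishes near each point $(0,T,\varrho,s)$. It is therefore smooth on $\cO\times[0,T]\times[0,\infty)\times(0,\infty)$.

Where $\chi\ne0$, Lemmas~\ref{DENS} and \ref{UP} give
\[
1+|\log s|\le C\sqrt A\,D^{-\sigma},\qquad1+\varrho\le CAD^{-\beta/2}.
\]
As $2\sigma/\beta=\frac12-\frac1\beta$, it follows from \eqref{GAM} that
\begin{equation}\label{CHIB}
s|\chi|\le C\min\Big\{\frac1{1+|\log s|},\ \frac{A^{-1/\beta}}{(1+\varrho)^{\frac12-\frac1\beta}}\Big\}.
\end{equation}
We extend $\chi$ to later times by the $\mathcal C^2$ reflection
\[
\chi|_{T+t}=\xi(3t/T)\big(6\chi|_{T-t}-8\chi|_{T-2t}+3\chi|_{T-3t}\big),\qquad t>0.
\]
This gives \eqref{SREG} and changes only the constant in \eqref{CHIB}. For large $A$ we obtain \eqref{H3}, with $K_0$ independent of $A$, and $M\le e^{-\sqrt A}\le\varepsilon$.

Along $(n,c)$ we have $\nabla c=cfx$, and hence $\chi(x,t,n,c)\nabla c=-bx$. By \eqref{FP}, $(n,c)$ solves \eqref{SYS}--\eqref{BC} on $[0,T)$, so it is the solution of Lemma~\ref{LOC}. It blows up at time $T$, because $n(0,t)=dA(T-t)^{-\beta/2}$.
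\end{proof}

\end{document}
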